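\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\talpha}{\widetilde{\alpha}}
\DeclareMathOperator{\codim}{codim}
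\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Descent of the minimal exponent]{Descent of the minimal exponent and singularities of reduced preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal exponent of a local complete intersection, normalized by the codimension, cannot decrease from the source to the target of an equidimensional morphism, flat or not, if the target is smooth in codimension two. No condition on the singular locus is needed when the source is a reduced preimage under an equidimensional map to a smooth variety. Both results come from a vanishing criterion for the minimal exponent in arbitrary codimension. We also show that such a reduced preimage of any singular analytic germ is singular, which answers a question of Ebenfelt and Rothschild.
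\end{abstract}

\maketitle

\section{Introduction}

The \emph{minimal exponent} is a refinement of the log canonical threshold. It was defined for hypersurfaces by Saito \cite{Saito}, and for local complete intersections by Chen, Dirks, Musta\c{t}\u{a} and Olano \cite{CDMO}. If $Z$ is a local complete intersection of pure codimension $r$ in a smooth complex variety and $z\in Z$, then the number
$$a_z(Z):=\talpha_z(Z)-r$$
does not depend on the embedding. It is infinite at smooth points and rational at singular ones. It also governs the higher versions of Du Bois and rational singularities: near $z$, the variety $Z$ is $k$-Du Bois exactly when $a_z(Z)\geq k$, and $k$-rational exactly when $a_z(Z)>k$; see \cite{MP22}, \cite{CDMO}, \cite{CDM}.

One expects the target of a finite cover $W\to V$ to be no more singular than its source. For \emph{flat} morphisms of local complete intersections, the corresponding inequality for minimal exponents follows from the restriction theorem in \cite{CDMO}, because $W$ is then locally cut out by a regular sequence in some $V\times\AAA^s$. Without flatness, the available results come from a trace map on the Du Bois complex. They give the descent of pre-$k$-Du Bois and pre-$k$-rational singularities, and of several integer invariants of local cohomology; see \cite{SVV}, \cite{Kim}, \cite{DOR}. These results do not control the fractional part of the minimal exponent. That part is defined by the $V$-filtration along the equations of the variety, and the equations of $V$ need not pull back to part of a minimal system of equations of $W$.

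The same difficulty appears in the \emph{pullback problem} of Ebenfelt and Rothschild \cite{ER}. They asked whether a germ $V\subseteq(\CC^n,0)$ must be smooth if its reduced preimage $W$ under a finite map $(\CC^n,0)\to(\CC^n,0)$ is smooth, and proved this when $W$ is not contained in the critical locus. Further cases are in \cite{Lebl} and \cite{Denkowski}; hypersurfaces were treated in \cite{GR}, and complete intersections in \cite{Nowak}. The quantitative form of the problem asks which invariants show that $W$ is at least as singular as $V$; see \cite{JJA} for recent results on Segre and L\^e numbers.

In this paper we settle both questions for the minimal exponent, and the pullback problem itself in general. We work over $\CC$. A morphism $W\to V$ of pure-dimensional varieties, or complex spaces, is \emph{equidimensional at $w$} if its fiber through $w$ has dimension $\dim W-\dim V$ at $w$. Finite surjective morphisms and flat morphisms have this property.

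\medskip

\noindent
{\bf Results for equidimensional morphisms.}
Our main result removes the flatness hypothesis.

\begin{introthm}\label{thmA}
Let $\psi\colon W\to V$ be a morphism of local complete intersection varieties which is equidimensional at $w$. If $\codim_V(V_{\rm sing})\geq 3$, then
$$a_{\psi(w)}(V)\geq a_w(W).$$
\end{introthm}

The condition on $V_{\rm sing}$ cannot be weakened: the quadric cone $\AAA^2/\{\pm1\}$ has $a=\frac12$ at its vertex, and it has a smooth finite cover. Equality can hold for non-flat maps. An example is the endomorphism of $\{x_1x_2=x_3x_4\}$ that squares each coordinate.

Theorem~\ref{thmA} is already of interest for hypersurfaces. The restriction theorem gives $\talpha_0(f\circ\varphi)\leq\talpha_0(f)$, but a single factor of $f\circ\varphi$ is usually much less singular than the product. Taking $V=\{f=0\}$ and $W=\{g=0\}$ gives the following.

\begin{introcor}\label{corB}
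Let $\varphi\colon(\AAA^m,0)\to(\AAA^n,0)$ be equidimensional at $0$. Let $f$ define a reduced hypersurface through $0$ whose singular locus has codimension at least $4$ in $\AAA^n$. Then $\talpha_0(g)\leq\talpha_0(f)$ for every reduced factor $g$ of $f\circ\varphi$ with $g(0)=0$.
\end{introcor}

\noindent
{\bf Results for reduced preimages.}
When $W$ is the whole preimage of $V$, there is no exception in codimension two.

\begin{introthm}\label{thmC}
Let $\varphi\colon M\to X$ be a morphism of varieties, with $X$ smooth. Let $V\subsetneq X$ be a closed subvariety and put $W=\varphi^{-1}(V)_{\rm red}$. If $\varphi$ is equidimensional at $w\in W$, and $V$ and $W$ are local complete intersections, then
$$a_{\varphi(w)}(V)\geq a_w(W).$$
\end{introthm}

Here $M$ may be singular, and $\varphi$ may be ramified along all of $W$. By the numerical characterizations above, we obtain:

\begin{introcor}\label{corD}
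In the setting of Theorem~\ref{thmA} or Theorem~\ref{thmC}, if $W$ is $k$-Du Bois (respectively, $k$-rational) near $w$, then so is $V$ near the image of $w$.
\end{introcor}

For smoothness, the extreme case of Theorem~\ref{thmC}, a separate argument with traces of forms works for all analytic germs. It answers the question in \cite{ER}.

\begin{introthm}\label{thmE}
Let $\varphi\colon(M,w)\to(\CC^n,0)$ be an equidimensional holomorphic map from a reduced pure-dimensional germ, and let $V\subseteq(\CC^n,0)$ be a reduced analytic germ. If $\varphi^{-1}(V)_{\rm red}$ is smooth, then $V$ is smooth.
\end{introthm}

\noindent
{\bf A vanishing criterion.}
Theorems~\ref{thmA} and \ref{thmC} rest on a description of the minimal exponent that is compatible with pullback of differential forms. Let $Z$ be a local complete intersection of pure codimension $r\geq1$ in a smooth irreducible $n$-dimensional variety $X$, and put $a(Z)=\min_z a_z(Z)$. Let $\pi\colon Y\to X$ be a log resolution of $(X,Z)$ that is an isomorphism over $X\smallsetminus Z$. Write $\cI_Z\cdot\shO_Y=\shO_Y(-D)$ and $E=D_{\rm red}$. For a rational number $0\leq e<1$, put
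$$\cA^p_e(X,Z):=\derR\pi_*\big(\Omega^p_Y(\log E)(-E-\lfloor eD\rfloor)\big).$$

\begin{introthm}\label{thmF}
Let $1\leq p\leq n$, and assume that $a(Z)>0$ and $a(Z)\geq p-1$. The following are equivalent:
\begin{enumerate}
\item[i)] $a(Z)\geq p-e$;
\item[ii)] $\cH^i\cA^p_e(X,Z)=0$ for all $i\geq 1$;
\item[iii)] the natural morphism $\tau_{\geq1}\cA^p_e(X,Z)\to\tau_{\geq1}\cA^p_0(X,Z)$ is zero.
\end{enumerate}
\end{introthm}

For hypersurfaces, a description of the minimal exponent by twisted log forms is due to Chen and Musta\c{t}\u{a} \cite{CM}. Our proof uses a technique from the proof of the injectivity theorem of Musta\c{t}\u{a} and Popa \cite[Theorem~A]{MP25}: at the first level where the Hodge and pole order filtrations differ, their graded de Rham complexes differ by a single sheaf. The use of left inverses to descend classes of singularities goes back to \cite{Boutot} and \cite{Kovacs}. The role of iii) is that a left inverse is needed only for $e=0$, where trace maps exist. The fractional twists only have to be pulled back.

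\section{Definitions and background}

Varieties are reduced and separated, but possibly reducible. Local complete intersections are assumed to be pure-dimensional. On a smooth variety $X$ we write $\DD_X=\derR\mathcal{H}om_{\shO_X}(-,\omega_X)$, with no shift.

\subsection{The minimal exponent}\label{sec_minexp}
Let $Z\subseteq X$ be a local complete intersection of codimension $r$. We use the following properties.

\begin{enumerate}
\item[(M1)] The number $a_z(Z)$ is independent of the embedding and invariant under \'etale maps. It equals $a(U)$ for every small enough neighborhood $U$ of $z$. We have $\lct(X,Z)=r+\min\{a(Z),0\}$, and $a(Z)>0$ if and only if $Z$ has rational singularities \cite{CDMO}.
\item[(M2)] If $Z$ is defined by $f_1,\ldots,f_r$, and $H\subseteq X\times\PP^{r-1}$ is the hypersurface $\sum_iy_if_i=0$, then $\talpha(Z)=\talpha(H)$ \cite[Theorem~1.1]{CDMO}.
\item[(M3)] Let $k\geq 0$ be an integer. If $a(Z)\geq k$, then $\codim_Z(Z_{\rm sing})\geq 2k+1$; see \cite{MP22}, \cite{CDMO}. If $a(Z)>k$, then $\codim_Z(Z_{\rm sing})\geq 2k+2$; see \cite{CDM}.
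\end{enumerate}

If $\codim_Z(Z_{\rm sing})\geq p$, then $\Omega^p_Z$ has a locally free resolution of length at most $p$; see \cite[\S5.2]{MP22}. By the Auslander--Buchsbaum formula, it follows that
\begin{equation}\label{eq_reflexive}
\codim_Z(Z_{\rm sing})\geq p+2\quad\Longrightarrow\quad\Omega^p_Z\ \text{is reflexive}.
\end{equation}

\subsection{Hodge ideals of rational multiples of a divisor}
Let $H$ be a reduced divisor with equation $g$ on a smooth variety $T$ of dimension $N$, and let $0\leq e<1$ be rational. The $\mathscr{D}_T$-module $\cM_e=\shO_T(*H)g^e$ has a pole order filtration and a Hodge filtration. Both vanish in negative degrees, and for $j\geq0$ they are
$$P_j\cM_e=\shO_T\big((j+1)H\big)g^e,\qquad F_j\cM_e=I_j\big((1-e)H\big)\cdot P_j\cM_e,$$
where $I_j$ denotes the $j$-th Hodge ideal \cite{MP19}. By \cite[Corollary~C]{MP20},
\begin{equation}\label{eq_trivial}
I_j\big((1-e)H\big)=\shO_T\iff\talpha(H)\geq j+1-e.
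\end{equation}

Let $\mu\colon\widetilde T\to T$ be a log resolution of $(T,H)$ that is an isomorphism off $H$, and let $G=(\mu^*H)_{\rm red}$. The birational description of the Hodge filtration in \cite[\S6 and \S8]{MP19} gives an isomorphism
\begin{equation}\label{eq_birational}
\derR\mu_*\big(\Omega^{N-m}_{\widetilde T}(\log G)(\lfloor e\mu^*H\rfloor)\big)\simeq
\big[\Omega_T^{N-m}\otimes{\rm Gr}^F_0\cM_e\to\cdots\to\omega_T\otimes{\rm Gr}^F_m\cM_e\big].
\end{equation}
The complex on the right is a graded piece of the de Rham complex, placed in degrees $0,\ldots,m$. Off $H$ both sides are $\Omega_T^{N-m}$, and the isomorphism is the identity.

\subsection{Pullback and trace of log forms}
Let $D$ be an effective divisor on a smooth irreducible variety $Y$ of dimension $n$, whose support $E$ has simple normal crossings. We put
$$\Omega^p_e(Y,D):=\Omega^p_Y(\log E)(-E-\lfloor eD\rfloor)\subseteq\Omega^p_Y,$$
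so that
\begin{equation}\label{eq_dual}
\DD_Y\big(\Omega^p_e(Y,D)\big)=\Omega_Y^{n-p}(\log E)(\lfloor eD\rfloor).
\end{equation}

\begin{lemma}\label{lem_forms}
Let $(Y',D')$ be another such pair and let $h\colon Y'\to Y$ be dominant.
\begin{enumerate}
\item[i)] If $h^*D\geq D'$, then pullback of forms sends $\Omega^p_e(Y,D)$ into $h_*\Omega^p_e(Y',D')$.
\item[ii)] If $h$ is proper and generically finite, and $h^*D=D'$, then there are morphisms $\Tr_h\colon\derR h_*\Omega^p_e(Y',D')\to\Omega^p_e(Y,D)$ with $\Tr_h\circ\, h^*=\deg(h)$. They are compatible with the inclusions as $e$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
In i), the pullback is a regular form, so it suffices to work at the generic point of a component $F$ of $D'$. Log forms pull back to forms with at most a log pole along $F$. Each coefficient of $E+\lfloor eD\rfloor$ is strictly larger than the corresponding coefficient of $eD$, and $h(F)\subseteq E$. Hence
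$${\rm ord}_F\,h^*(E+\lfloor eD\rfloor)>e\cdot{\rm ord}_F(h^*D)\geq e\cdot{\rm ord}_F(D').$$
The left-hand side is an integer, so it is at least $1+\lfloor e\cdot{\rm ord}_F(D')\rfloor$. This proves i).

In ii), we have $h^*\lfloor eD\rfloor\leq\lfloor eD'\rfloor$, so pullback is also defined for the sheaves (\ref{eq_dual}). Let $\Tr_h$ be its Grothendieck dual. Then $\Tr_h\circ\, h^*$ is an endomorphism of a locally free sheaf. It is multiplication by $\deg(h)$ on the open set over which $h$ is \'etale, hence everywhere.
\end{proof}

\subsection{The Du Bois complex of a pair}
For a closed subvariety $Z$ of a variety $X$, there is an exact triangle
\begin{equation}\label{eq_pair}
\DB^p_{X,Z}\longrightarrow\DB^p_X\longrightarrow\DB^p_Z\overset{+1}\longrightarrow
\end{equation}
which is functorial for pullback along morphisms of pairs. The sheaf $\cH^0\DB^p_Z$ is torsion-free; for these facts see \cite{DuBois}, \cite{HJ}. If $X$ is smooth, then $\DB^p_X=\Omega^p_X$, and pullback to a log resolution identifies $\DB^p_{X,Z}$ with $\cA^p_0(X,Z)$ \cite[Proposition~3.3]{Steenbrink}.

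If $\nu\colon W_0\to V$ is finite and surjective, and $V$ is normal, then
\begin{equation}\label{eq_DBtrace}
\DB^p_V\longrightarrow\nu_*\DB^p_{W_0}\quad\text{has a left inverse}.
\end{equation}
Indeed, after passing to a Galois closure we may assume that $\nu$ is the quotient by a finite group, and then $\DB^p_V$ is the invariant part of the target \cite[Th\'eor\`eme~5.12]{DuBois}; see also \cite{Kim}.

\begin{proposition}\label{prop_functorial}
Let $\pr\colon X'\to X$ be a dominant morphism of smooth irreducible varieties. Let $W\subsetneq X'$ and $V\subsetneq X$ be closed subvarieties with $\pr(W)\subseteq V$. Then the composition
$$\cA^p_e(X,V)\longrightarrow\DB^p_{X,V}\overset{\pr^*}\longrightarrow\derR\pr_*\DB^p_{X',W}$$
factors through $\derR\pr_*\cA^p_e(X',W)$.
\end{proposition}

\begin{proof}
Let $\pi\colon Y\to X$ and $\pi'\colon Y'\to X'$ be the chosen log resolutions, with divisors $D$ and $D'$. Choose a proper birational morphism $g\colon Y''\to Y'$, with $Y''$ smooth, such that $g^*D'$ has simple normal crossing support and the induced map $h\colon Y''\to Y$ is a morphism. Since $W$ is reduced, we have $\cI_V\cdot\shO_{X'}\subseteq\cI_W$, and so $h^*D\geq g^*D'$. By Lemma~\ref{lem_forms}, we get morphisms
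$$\Tr_g\circ\, h^*\colon\cA^p_e(X,V)\longrightarrow\derR\pr_*\cA^p_e(X',W)$$
that are compatible as $e$ varies. For $e=0$, functoriality gives
$$\Tr_g\circ\, h^*\circ\pi^*=\Tr_g\circ\, g^*\circ\pi'^*\circ\pr^*=\pi'^*\circ\pr^*.$$
Thus the morphism for $e=0$ is $\pr^*$, and the assertion follows.
\end{proof}

\section{The vanishing criterion}

The implication ii)$\Rightarrow$iii) in Theorem~\ref{thmF} is clear, and the implications i)$\Rightarrow$ii) and iii)$\Rightarrow$i) can be checked locally on $X$. In this section we therefore assume that $X$ is affine and that $Z$ is defined by $f_1,\ldots,f_r$. We keep the hypotheses of the theorem.

\subsection{Comparison with the pole order filtration}
Let $\rho\colon T=X\times\PP^{r-1}\to X$ be the projection, and let $H\subseteq T$ be as in (M2). The divisor $H$ is reduced: it equals $Z$ if $r=1$, and otherwise it is smooth outside the subset $Z\times\PP^{r-1}$, which has codimension $r\geq2$ in $T$. Put
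$$N=n+r-1\quad\text{and}\quad m=p+r-1,$$
so that $N-m=n-p$. By (M2), we have $\talpha(H)\geq m$ and $\talpha(H)>r$, while condition i) says that $\talpha(H)\geq m+1-e$.

Let $\mu=\pi\times{\rm id}\colon\widetilde T=Y\times\PP^{r-1}\to T$. We write $D$ and $E$ also for their pullbacks to $\widetilde T$. Then $\mu^*H=D+H'$, where $H'$ is a bundle of hyperplanes over $Y$, empty if $r=1$. So $\mu$ is a log resolution of $(T,H)$ that is an isomorphism off $H$, and $\lfloor e\mu^*H\rfloor=\lfloor eD\rfloor$. We put
$$\cB_e:=\derR\mu_*\big(\Omega^{n-p}_{\widetilde T}(\log(E+H'))(\lfloor eD\rfloor)\big).$$

\begin{lemma}\label{lem_push}
There are isomorphisms $\DD_X(\derR\rho_*\cB_e)\simeq\cA^p_e(X,Z)$, compatible as $e$ varies.
\end{lemma}

\begin{proof}
Let $\sigma\colon\widetilde T\to Y$ be the projection. The bundle $\Omega^{n-p}_{\widetilde T}(\log(E+H'))$ has a filtration with graded pieces
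$$\sigma^*\Omega_Y^{n-p-j}(\log E)\otimes\Omega^j_{\widetilde T/Y}(\log H'),\qquad 0\leq j\leq r-1.$$
On a fiber of $\sigma$, the second factor is a direct sum of copies of $\shO_{\PP^{r-1}}(-j)$, which has no cohomology for $1\leq j\leq r-1$. The projection formula gives
$$\derR\rho_*\cB_e\simeq\derR\pi_*\big(\Omega_Y^{n-p}(\log E)(\lfloor eD\rfloor)\big).$$
We conclude by (\ref{eq_dual}) and Grothendieck duality for $\pi$.
\end{proof}

Consider the line bundle
$$L:=\omega_T\big((m+1)H\big)\simeq\omega_X\boxtimes\shO_{\PP^{r-1}}(p),$$
which is globally generated. Consider also the complex
$$\cP:=\big[\Omega_T^{N-m}(H)\to\Omega_T^{N-m+1}(2H)|_H\to\cdots\to L|_H\big]$$
in degrees $0,\ldots,m$. Its differentials are given by $\frac{dg}{g}\wedge-$, for any local equation $g$ of $H$.

\begin{proposition}\label{prop_cone}
There are exact triangles
\begin{equation}\label{eq_cone}
\cB_e\overset{u_e}\longrightarrow\cP\longrightarrow Q_e[-m]\overset{+1}\longrightarrow
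\end{equation}
with the following properties.
\begin{enumerate}
\item[i)] The sheaf $Q_e$ is a quotient of $L$ supported on $H_{\rm sing}$. It is zero if and only if $a(Z)\geq p-e$.
\item[ii)] The natural map $\cB_0\to\cB_e$ and the identity of $\cP$ extend to a morphism of triangles. The resulting map $Q_0\to Q_e$ commutes with the surjections from $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work on an open set where $H$ has an equation $g$. Form the complex on the right of (\ref{eq_birational}) using the filtration $P$ in place of $F$. It has the same terms as $\cP$, and its $j$-th differential is that of $\cP$ multiplied by $e-j-1\neq0$. So it is isomorphic to $\cP$, by a map that is the identity in degree $0$. The inclusion $F_\bullet\cM_e\subseteq P_\bullet\cM_e$ thus gives a morphism $u_e\colon\cB_e\to\cP$ which is the identity off $H$.

Since $\talpha(H)\geq m$, it follows from (\ref{eq_trivial}) that $F_j\cM_e=P_j\cM_e$ for $j<m$. Hence $u_e$ is represented by a map of complexes that is bijective in degrees less than $m$ and injective in degree $m$, with cokernel
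\begin{equation}\label{eq_coker}
L\otimes\shO_T/I_m\big((1-e)H\big).
\end{equation}

We next glue these morphisms. The term of $\cP$ in degree $j$ has projective dimension at most $\min\{j,1\}$, so $\DD_T\cP\in D^{\leq0}$. By duality, $\DD_T\cB_e$ is the derived direct image under $\mu$ of a vector bundle. So it lies in $D^{\geq 0}$, and its $\cH^0$ is torsion-free. On every open subset of $T$ we therefore have
$${\rm Hom}(\cB_e,\cP)={\rm Hom}(\cH^0\DD_T\cP,\cH^0\DD_T\cB_e).$$
Such morphisms form a sheaf, and they are determined by their restriction to $T\smallsetminus H$. It follows that the local morphisms $u_e$ glue, and that $u_0$ is the composition of $\cB_0\to\cB_e$ with $u_e$.

By the local description, the cone of $u_e$ is $Q_e[-m]$, where $Q_e={\rm Coker}\,\cH^m(u_e)$. This is a quotient of $L$, locally isomorphic to (\ref{eq_coker}), so i) follows from (\ref{eq_trivial}). For ii), complete the commutative square to a morphism of triangles and take $\cH^m$.
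\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thmF}]
We apply the functor $\DD_X\circ\derR\rho_*\simeq\derR\rho_*\circ\DD_T[r-1]$ to (\ref{eq_cone}). By Lemma~\ref{lem_push}, we obtain an exact triangle
\begin{equation}\label{eq_truncation}
\derR\rho_*(\DD_T\cP)[r-1]\longrightarrow\cA^p_e(X,Z)\longrightarrow\derR\rho_*(\DD_TQ_e)[m+r]\overset{+1}\longrightarrow.
\end{equation}
The first term lies in $D^{\leq0}$, since $\DD_T\cP\in D^{\leq0}$ and the fibers of $\rho$ have dimension $r-1$.

The third term lies in $D^{\geq c-m-r}$, where $c=\codim_T(H_{\rm sing})$. We apply (M3) to the hypersurface $H$. The inequality $\talpha(H)\geq m$ gives $c\geq 2m$, so $c-m-r\geq p-1$. If $p=1$, then $m=r$ and $\talpha(H)>m$, so $c\geq2m+1$. In all cases the third term lies in $D^{\geq1}$.

Therefore (\ref{eq_truncation}) is the truncation triangle of $\cA^p_e(X,Z)$, and
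$$\tau_{\geq1}\cA^p_e(X,Z)\simeq\DD_X(\derR\rho_*Q_e)[m+1].$$
If i) holds, then $Q_e=0$, and ii) follows.

A morphism of complexes extends uniquely to their truncation triangles. By Proposition~\ref{prop_cone}, the morphism in iii) is thus, up to shift, the dual of $\derR\rho_*Q_0\to\derR\rho_*Q_e$. If it is zero, then so is the composition
$$H^0(T,L)\longrightarrow H^0(T,Q_0)\longrightarrow H^0(T,Q_e).$$
Since $L$ is globally generated and surjects onto $Q_e$, we get $Q_e=0$. This proves iii)$\Rightarrow$i).
\end{proof}

\section{Results on descent}

\subsection{The log canonical threshold}
Theorem~\ref{thmF} does not cover the range $a\leq 0$. We treat that range with a variant of Fedder's criterion \cite{Fedder}.

\begin{proposition}\label{prop_lct}
Let $W\to V$ be a morphism of affine local complete intersections such that $\shO(V)\to\shO(W)$ has an $\shO(V)$-linear left inverse. Then $a(V)\geq\min\{a(W),0\}$. If $a(W)>0$, then $a(V)>0$.
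\end{proposition}

\begin{proof}
The second assertion follows from (M1) and Boutot's theorem that direct summands of rational singularities are rational \cite{Boutot}.

For the first, write $\shO(V)=S/I$ and $\shO(W)=S'/I'$, where $S$ is a polynomial ring, $S'=S[t_1,\ldots,t_s]$, and $IS'\subseteq I'$. Let $r\leq r'$ be the codimensions of $I$ and $I'$. Fix rational numbers $b>\max\{-a(W),0\}$ and $0<c<r-b$. By (M1), the multiplier ideal of $(I')^{r'-b}$ is trivial, and it suffices to prove that the multiplier ideal of $I^c$ is trivial.

We reduce all the data, including the left inverse, modulo a general maximal ideal of a finitely generated ring of definition, and keep the same notation. By \cite{HY}, the two multiplier ideals reduce to the corresponding test ideals. Let $q$ denote a large power of the characteristic, and $F$ the $q$-th power map. In a regular ring, the test ideal of $\mathfrak a^\gamma$ is trivial if and only if, for $q\gg0$, we have $\mathfrak a^{\lceil\gamma q\rceil}\not\subseteq\fm^{[q]}$ for all maximal ideals $\fm$ \cite{BMS}.

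Put $k=\lceil bq\rceil$ and $J=I^{[q]}+I^{k+1}$, and define $J'\subseteq S'$ in the same way. We claim that the Frobenius map $S/I\to F_*(S/J)$ has a left inverse if and only if
\begin{equation}\label{eq_fedder}
I^{r(q-1)-k}\not\subseteq\fm^{[q]}\quad\text{for all maximal ideals}\quad\fm\supseteq I.
\end{equation}
The existence of a left inverse can be checked after localizing at each $\fm$. Since $F_*S$ is free, every map $F_*(S/J)\to S/I$ is induced by a map $F_*S\to S$ that sends $F_*J$ into $I$. By \cite[Lemma~1.6]{Fedder}, these are the multiples of a generator of ${\rm Hom}_S(F_*S,S)$ by elements of $(I^{[q]}:J)$. So a left inverse exists at $\fm$ exactly when $(I^{[q]}:J)\not\subseteq\fm^{[q]}$. Finally,
$$(I^{[q]}:J)=I^{[q]}+I^{r(q-1)-k}.$$
This is a count of monomials when $I$ is generated by $r$ variables, and it follows by flat base change for any regular sequence. The claim is proved, and it applies equally to $I'$.

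We have $r'(q-1)-k\leq(r'-b)q$, so $S'/I'\to F_*(S'/J')$ has a left inverse for $q\gg0$. Since $JS'\subseteq J'$, the composition
$$F_*(S/J)\longrightarrow F_*(S'/J')\longrightarrow S'/I'\longrightarrow S/I$$
is defined, and it sends $1$ to $1$. Hence (\ref{eq_fedder}) holds. As $r(q-1)-k\geq\lceil cq\rceil$ for $q\gg0$, the test ideal of $I^c$ is trivial.
\end{proof}

\subsection{Descent from a left inverse}
Let $\psi\colon W\to V$ be a morphism of affine local complete intersections, with $V$ a proper closed subvariety of a smooth irreducible affine variety $X$. Choose a closed embedding $W\subseteq X'=X\times\AAA^s$ such that the projection $\pr\colon X'\to X$ induces $\psi$. Since $\pr$ is affine, $\pr_*$ is exact on quasi-coherent sheaves.

\begin{proposition}\label{prop_descent}
Suppose that $0<a(V)<\infty$, and put $p=\lfloor a(V)\rfloor+1$. If the morphism
\begin{equation}\label{eq_split}
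\tau_{\geq1}\DB^p_{X,V}\longrightarrow\tau_{\geq1}\pr_*\DB^p_{X',W}
\end{equation}
has a left inverse, then $a(V)\geq a(W)$.
\end{proposition}

\begin{proof}
Note that $p\leq\dim V$ by (M3). If $a(V)<a(W)$, then there is a rational number $0\leq e<1$ with
$$a(V)<p-e\leq a(W).$$
Theorem~\ref{thmF}, applied to $W$, gives $\tau_{\geq1}\pr_*\cA^p_e(X',W)=0$. By Proposition~\ref{prop_functorial}, the composition of $\tau_{\geq1}\cA^p_e(X,V)\to\tau_{\geq1}\DB^p_{X,V}$ with (\ref{eq_split}) is therefore zero. Since (\ref{eq_split}) has a left inverse, the first morphism is zero. Theorem~\ref{thmF}, applied to $V$, now gives $a(V)\geq p-e$, a contradiction.
\end{proof}

The left inverses will come from the following standard construction.

\begin{lemma}\label{lem_section}
Let $A\to B$ be a morphism of affine varieties that is equidimensional at $x$, with $B$ normal. Then there are an irreducible affine \'etale neighborhood $B_1$ of the image of $x$, an irreducible variety $A_0$ that is finite and surjective over $B_1$, and a $B_1$-morphism $A_0\to A\times_BB_1$. If $A$ is smooth at $x$, we may take $A_0$ smooth.
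\end{lemma}

\begin{proof}
Cut $A$ by $\dim A-\dim B$ general hyperplanes through $x$. Near $x$, the section is quasi-finite over $B$ and has pure dimension $\dim B$. It is smooth at $x$ if $A$ is. After an \'etale base change, a neighborhood of $x$ in the section becomes finite over the base \cite[Th\'eor\`eme~18.12.1]{EGA}. We take $B_1$ to be connected, hence irreducible, and $A_0$ to be an irreducible component of this neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The variety $V$ is normal by Serre's criterion. We may assume that $V$ is affine and irreducible, that $W$ is affine with $a(W)=a_w(W)$, and that $\psi$ is equidimensional at every point. By Lemma~\ref{lem_section} and (M1), we may also assume that some finite surjective morphism $W_0\to V$ factors through $\psi$. We show that $a(V)\geq a(W)$.

Suppose that $a(V)<a(W)$. The normalized trace of $W_0\to V$ gives a left inverse of $\shO(V)\to\shO(W)$, so Proposition~\ref{prop_lct} implies that $a(V)>0$. Put $p=\lfloor a(V)\rfloor+1$.

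\smallskip

\noindent
\emph{Claim.} We have $\codim_V(V_{\rm sing})\geq p+2$.

\smallskip

For $p=1$ this is the hypothesis. For $p\geq3$ it follows from (M3), because $2p-1\geq p+2$. Let $p=2$, and suppose that $V_{\rm sing}$ has a component $\Sigma$ of codimension $3$. Since $\psi$ is surjective and equidimensional, $\psi^{-1}(\Sigma)$ has codimension $3$ in $W$. On the other hand, $a(W)>1$, so $W_{\rm sing}$ has codimension at least $4$ by (M3). Thus some smooth point of $W$ lies over a point $v'\in\Sigma$.

By Lemma~\ref{lem_section}, an \'etale neighborhood $V'$ of $v'$ has a finite cover $\nu\colon W'\to V'$ with $W'$ smooth. The sheaf $\Omega^1_{V'}$ is reflexive by (\ref{eq_reflexive}). Hence the trace of forms over the smooth locus extends, and makes $\Omega^1_{V'}$ a direct summand of $\nu_*\Omega^1_{W'}$. So $\Omega^1_{V'}$ is maximal Cohen--Macaulay. It has finite projective dimension, so it is locally free. Then $V$ is smooth at $v'$. This contradiction proves the Claim.

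Choose $X$ and $X'$ as above. By the Claim and (\ref{eq_reflexive}), the sheaf $\Omega^p_V$ is reflexive. The map $\Omega^p_V\to\cH^0\DB^p_V$ is an isomorphism on the smooth locus and has torsion-free target, so it is an isomorphism. The triangle (\ref{eq_pair}) then gives $\cH^1\DB^p_{X,V}=0$, and compatible isomorphisms
$$\tau_{\geq1}\DB^p_{X,V}\simeq\tau_{\geq2}\DB^p_{X,V}\simeq(\tau_{\geq1}\DB^p_V)[-1],\qquad
\tau_{\geq2}\DB^p_{X',W}\simeq(\tau_{\geq1}\DB^p_W)[-1].$$
By (\ref{eq_DBtrace}), the morphism $\DB^p_V\to\psi_*\DB^p_W$ has a left inverse. So the composition of (\ref{eq_split}) with the map to $\tau_{\geq2}\pr_*\DB^p_{X',W}$ has a left inverse, and hence so does (\ref{eq_split}). Proposition~\ref{prop_descent} now contradicts the assumption that $a(V)<a(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We may assume that $X$ and $M$ are affine and that $a(W)=a_w(W)$. We apply Lemma~\ref{lem_section} to $\varphi$. After an \'etale base change, $X$ is irreducible, and there is a finite surjective morphism $X_0\to X$ that factors through $M$, with $X_0$ irreducible. Let $W_0\subseteq X_0$ be the reduced preimage of $V$. It maps to $W$.

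The trace $\shO(X_0)\to\shO(X)$ sends functions vanishing on $W_0$ to functions vanishing on $V$, because $W_0$ is the whole preimage. After dividing by the degree, it induces a left inverse of $\shO(V)\to\shO(W_0)$, hence of $\shO(V)\to\shO(W)$. By Proposition~\ref{prop_lct}, we may assume that $0<a(V)<\infty$. By Proposition~\ref{prop_descent}, it then suffices to show that $\DB^p_{X,V}\to\pr_*\DB^p_{X',W}$ has a left inverse for every $p$.

Since $X_0$ is affine, the morphism $W_0\to W\subseteq X\times\AAA^s$ extends to an $X$-morphism $X_0\to X'$. Let $\pi\colon Y\to X$ be a log resolution of $(X,V)$, with divisor $D$. Choose a resolution $Y_0\to X_0$ such that the induced map $h\colon Y_0\to Y$ is a morphism and $E_0=(h^*D)_{\rm red}$ has simple normal crossings. Then $E_0$ maps to $W_0$, so the morphism of pairs $(Y_0,E_0)\to(X,V)$ factors through $(X',W)$. The composition
$$\DB^p_{X,V}\longrightarrow\pr_*\DB^p_{X',W}\longrightarrow\derR(\pi h)_*\Omega^p_0(Y_0,h^*D)$$
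is obtained by applying $\derR\pi_*$ to the pullback $h^*$. It has a left inverse by Lemma~\ref{lem_forms}~ii).
\end{proof}

\subsection{Smoothness of analytic germs}
We finish with the pullback problem. The proof uses the classical trace of holomorphic forms, as in \cite{Griffiths}, through two elementary facts. First, over a general point of any divisor, a finite surjective map from a normal pure-dimensional space to a manifold is locally a disjoint union of maps
\begin{equation}\label{eq_model}
(z_1,z')\longmapsto(z_1^k,z').
\end{equation}
Second, the trace of a holomorphic form $\eta$ under (\ref{eq_model}) is holomorphic, and its restriction to the divisor is $k$ times the restriction of $\eta$ to $\{z_1=0\}$. Here restriction means pullback of forms.

\begin{proof}[Proof of Theorem~\ref{thmE}]
Put $W=\varphi^{-1}(V)_{\rm red}$. Cutting $M$ by $\dim M-n$ general hyperplanes through $w$ keeps $W$ smooth, so we may assume that $\varphi$ is finite and surjective. Then $V=\varphi(W)$ is irreducible, of dimension $d=\dim W$. We may assume that $0<d<n$.

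\smallskip

\noindent
\emph{Claim.} For every holomorphic form $\eta$ on $W$, the form $\Tr_{W/V}(\eta)$, defined on a dense open subset of $V$, is the restriction of a holomorphic form on $(\CC^n,0)$.

\smallskip

Extend $\eta$ to a form $\widetilde\eta$ on a manifold containing $M$, and put $\theta=\Tr_\varphi(\widetilde\eta)$. The two facts above, applied to the normalization of $M$, show that $\theta$ is holomorphic in codimension one. So it is holomorphic.

Blow up $\CC^n\smallsetminus V_{\rm sing}$ along $V$, and let $F$ be the exceptional divisor. Pull back $\varphi$ to the blow-up, and normalize the components that dominate it. Let $y\in F$ be a general point, with image $v'\in V$. Over $y$, the resulting cover is a union of sheets of the form (\ref{eq_model}). On each sheet, the divisor $\{z_1=0\}$ maps into $W$, because $W$ is the whole preimage of $V$. It maps to a neighborhood of a point $w'$ over $v'$, at which $W\to V$ is a local isomorphism.

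The sum of the exponents $k$ over the sheets belonging to $w'$ is the local degree of $\varphi$ at $w'$. Since $W$ is irreducible and $v'$ is general, this is a number $\ell\geq1$ that does not depend on $w'$. So $\theta$ and $\ell\cdot\Tr_{W/V}(\eta)$ have the same pullback to $F$ near $y$. As $F\to V$ is a submersion, we get $\theta|_V=\ell\cdot\Tr_{W/V}(\eta)$. This proves the Claim.

Let $\fm$ be the maximal ideal of $\shO_V$. Choose general linear forms $x=(x_1,\ldots,x_d)$ on $\CC^n$. Then $x\colon V\to(\CC^d,0)$ is finite, and $|y|=O(|x|)$ on $V$ for all $y\in\fm$. Take $h\in\fm$ and a holomorphic $d$-form $\eta$ on $W$, and write
$$\Tr_{W/\CC^d}(h\eta)=u\,dx_1\wedge\cdots\wedge dx_d.$$
The function $u$ is holomorphic, and $u(0)$ is the Grothendieck residue of $h\eta$ with respect to $x_1,\ldots,x_d$ on $W$. We show that $u(0)=0$.

By the Claim, $u$ is the sum, over the sheets of $V\to\CC^d$, of finitely many terms
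\begin{equation}\label{eq_terms}
h'\cdot\frac{dy_1\wedge\cdots\wedge dy_d}{dx_1\wedge\cdots\wedge dx_d},\qquad h',y_1,\ldots,y_d\in\fm.
\end{equation}
Blow up the origin of $\CC^d$, and use coordinates $x=t\cdot(1,z')$ near a general point of the exceptional divisor. Each sheet of the normalized pullback of $V$ has coordinates $(z_1,z')$ with $t=z_1^k$. The functions $y_i/t$ are bounded on it, hence holomorphic. So $dy_1\wedge\cdots\wedge dy_d$ is a holomorphic multiple of
$$t^d\,\frac{dt}{t}\wedge dz'=dx_1\wedge\cdots\wedge dx_d.$$
Each term (\ref{eq_terms}) therefore tends to $0$ with $t$, and $u(0)=0$.

This holds for every $\eta$, so local duality on the smooth germ $W$ \cite[Chapter~5]{GH} gives $h\in(x_1,\ldots,x_d)\shO_W$. By the Claim for functions, $\Tr_{W/V}$ maps $\shO_W$ into $\shO_V$. Applying it, we get $h\in(x_1,\ldots,x_d)\shO_V$. Thus $\fm$ is generated by $d$ elements, and $V$ is smooth.
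\end{proof}

\begin{thebibliography}{CDMO24}

\bibitem[BMS08]{BMS} M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[Bou87]{Boutot} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[CDM24]{CDM} Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, J. \'Ec. polytech. Math. \textbf{11} (2024), 849--873.

\bibitem[CDMO24]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a}, and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. \textbf{811} (2024), 219--256.

\bibitem[CM25]{CM} Q.~Chen and M.~Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, preprint arXiv:2502.07233 (2025).

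\bibitem[Den16]{Denkowski} M.~Denkowski, \emph{Multiplicity and the pull-back problem}, Manuscripta Math. \textbf{149} (2016), 83--91.

\bibitem[DOR26]{DOR} B.~Dirks, S.~Olano, and D.~Raychaudhury, \emph{Characterization and finite descent of local cohomological invariants}, preprint arXiv:2603.06456 (2026).

\bibitem[DB81]{DuBois} P.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[ER07]{ER} P.~Ebenfelt and L.~P.~Rothschild, \emph{Images of real submanifolds under finite holomorphic mappings}, Comm. Anal. Geom. \textbf{15} (2007), 491--507.

\bibitem[Fed83]{Fedder} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[GR20]{GR} L.~Giraldo and R.~Roeder, \emph{Pulling back singularities of codimension one objects}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1207--1217.

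\bibitem[Gri76]{Griffiths} P.~Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. \textbf{35} (1976), 321--390.

\bibitem[GH78]{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem[Gro67]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{32} (1967).

\bibitem[HY03]{HY} N.~Hara and K.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3143--3174.

\bibitem[HJ14]{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[JJA26]{JJA} Z.~Jelonek, V.~H.~Jorge P\'erez, and R.~N.~Ara\'ujo dos Santos, \emph{Finite holomorphic pullbacks, Segre numbers, and generic L\^e numbers}, preprint arXiv:2610.07528 (2026).

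\bibitem[Kim25]{Kim} H.~Kim, \emph{Trace for the Du Bois complex}, preprint (2025).

\bibitem[Kov99]{Kovacs} S.~Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999), 123--133.

\bibitem[Leb08]{Lebl} J.~Lebl, \emph{Pullback of varieties by finite maps}, preprint (2008).

\bibitem[MP19]{MP19} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\mathbf{Q}$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328.

\bibitem[MP20]{MP20} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\mathbf{Q}$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem[MP22]{MP22} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

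\bibitem[MP25]{MP25} M.~Musta\c{t}\u{a} and M.~Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, Algebr. Geom. \textbf{12} (2025).

\bibitem[Now]{Nowak} K.~J.~Nowak, \emph{Pulling back singularities for analytic complete intersections}, preprint.

\bibitem[Sai93]{Saito} M.~Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. \textbf{295} (1993), 51--74.

\bibitem[SVV23]{SVV} W.~Shen, S.~Venkatesh, and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, preprint arXiv:2306.03977 (2023).

\bibitem[Ste85]{Steenbrink} J.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\end{thebibliography}

\end{document}
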